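\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\title{On the range of the method of simplest equation for nonlinear Schr{\"o}dinger equations with polynomial nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study nonlinear Schr{\"o}dinger equations whose nonlinearity is a polynomial of degree $n$ in $|q|^2$ plus a multiple of $|q|^{-4}$. For $n=3$ and $n=4$ (septic and nonic equations) and arbitrary real coefficients, every periodic traveling wave is a limit of exact waves whose intensity is an algebraic function of a Weierstrass function. For $n\ge5$ the coefficient vectors that admit a closed form wave of non-constant intensity form a dense set of Hausdorff dimension exactly $4$ for odd $n$ and exactly $5$ for even $n$, however many simplest equations are used. Explicit septic and nonic families are given.
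\end{abstract}

\section{Introduction}
The nonlinear Schr{\"o}dinger equation describes the envelope of a wave train on deep water or in an optical medium. At large amplitude its cubic term has to be supplemented by higher powers, and models with quintic and septic terms are used in optics \cite{reyna}. This leads to the equations
\begin{equation}\label{nls}
iq_t+aq_{xx}+F(|q|^2)\,q=0,\qquad F(u)=b_{-2}u^{-2}+\sum_{k=0}^{n}b_ku^k ,
\end{equation}
with real coefficients and $ab_n\neq0$. Our goal is to find how far their traveling waves can be obtained in closed form.

The method of simplest equation \cite{kudr} and its modified version \cite{vdk} express a solution through solutions of simpler differential equations. Vitanov and Dimitrova \cite{vd} used two simplest equations, one for the amplitude and one for the phase factor. They obtained elliptic solutions of Eq.(\ref{nls}) for $n=1$ and for $n=2$, $b_1=0$. The method was later extended to any number of simplest equations \cite{sesm}. For $n\le2$ the intensity of every traveling wave is an elliptic or elementary function, see, e.g., \cite{gagnon}. For cubic and quintic Ginzburg--Landau equations all meromorphic traveling waves are now known \cite{conte}.

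For $n\ge3$ the intensity inverts a hyperelliptic integral and has branch points of the form $(\xi-\xi_0)^{-2/n}$, so methods for meromorphic solutions do not apply. Such waves can be written implicitly by quadratures \cite{pk}, and the underlying equation can be treated with hyperelliptic sigma functions \cite{hesketh}. The elementary and elliptic solutions known to us require special nonlinearities, for example two powers with exponents in the ratio $1:2$ \cite{khare}. Finitely valued solutions of some special equations are studied in \cite{halburd}.

We show that no relation among the coefficients is needed for $n=3$ and $n=4$, and that in these cases the exact waves are dense among all periodic waves. For each $n\ge5$ we find the exact number of coefficients that can be chosen freely.

Several ideas are taken from earlier work. Lemma \ref{lem1} adapts an argument of Rosenlicht \cite{ros} and of Noordman, van der Put and Top \cite{npt}. The density of torus covers among \emph{all} abelian differentials is well known \cite{zorich}. Density has been deduced from the rank of a period map in \cite{cp} and, for real hyperelliptic curves, in \cite{lawrence,acz}. The generation of the symplectic algebra by vanishing cycles goes back to Deligne \cite{deligne}. The new point is density in the small real families that arise when the leading coefficients of the equation are prescribed, together with a matching upper bound. The examples use the reductions of Hermite \cite{hermite} and Goursat \cite{goursat}.

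The methodology is developed in Sect. 2. In Sect. 3 we apply it to Eq.(\ref{nls}), prove the main theorem and give the examples. Sect. 4 contains a short discussion.

\section{Method of simplest equation for hyperelliptic waves}
In this section we consider the equation
\begin{equation}\label{ode}
u'^2=P(u)=\sum_{k=0}^{d}p_ku^k,\qquad p_d\neq0,\quad d\ge5 .
\end{equation}
We put $m=\lfloor (d-1)/2\rfloor\ge2$, and $\nu=4$ for odd $d$, $\nu=5$ for even $d$. Thus $\nu=d-2m+3$.

\subsection{Use of any number of simplest equations}
We say that a function has a \emph{closed form} if it belongs to the last member of a finite chain $\CC=K_0\subset K_1\subset\cdots$ of fields of functions meromorphic in a disc, built as follows. At each step $K_{i+1}=K_i(f,f')$, where $f$ is algebraic over $K_i$ or solves one of the simplest equations
\begin{equation}\label{simplest}
f'=\alpha_0+\alpha_1f+\alpha_2f^2,\qquad f'^2=\alpha_0^2\,(4f^3-\gamma_2f-\gamma_3).
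\end{equation}
Here $\alpha_0,\alpha_1,\alpha_2\in K_i$, and $\gamma_2,\gamma_3$ are constants with $\gamma_2^3\ne27\gamma_3^2$. This class contains the elementary functions, the solutions of the equations of Bernoulli and Riccati, and the functions of Jacobi and Weierstrass. It also contains their algebraic combinations, compositions and integrals.

\begin{lemma}\label{lem1}
A non-constant solution of Eq.(\ref{ode}) has a closed form if and only if there are a non-constant rational function $R$ and a polynomial $Q$ of degree $1$, $2$ or $3$ with simple roots such that
\begin{equation}\label{red}
R_u^2\,P=Q(R).
\end{equation}
\end{lemma}

\begin{proof}
If Eq.(\ref{red}) holds, then $w=R(u)$ solves $w'^2=Q(w)$, and $u$ is algebraic over $\CC(w)$. So $u$ has a closed form.

Conversely, let $K$ be the last field of the chain over which $u$ is transcendental, and let $f$ be the function adjoined next. Then $f$ is transcendental over $K$, and $L=K(f,f',u,u')$ has transcendence degree one over $K$. The differentials of $L$ over $K$ form a one-dimensional space over $L$. Differentiation acts on it by $D(X\,\dd Y)=X'\dd Y+X\,\dd(Y')$, see \cite[Sect. 4.1]{npt}. If $v$ is algebraic over $\CC(f)$ and $f'=\alpha v$ with $\alpha\in K$, then
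\begin{equation}\label{inv}
D(\dd f/v)=-\frac{\alpha v v_f}{v^2}\,\dd f+\frac{\alpha v_f}{v}\,\dd f=0 .
\end{equation}
The same calculation gives $D\eta=0$ for $\eta=\dd u/u'$.

Suppose that $f$ solves a Riccati equation with $\alpha_2\ne0$, and write $\eta=W\dd f$. Then $W'/W=-(\alpha_1+2\alpha_2f)$. The norm $N\in K(f)$ of $W$ therefore satisfies $N'/N=-[L:K(f)](\alpha_1+2\alpha_2f)$. In particular $N\notin K$, so $N$ has a zero or pole $f_1\in\bar K$. Since $N'/N$ has no pole at $f=f_1$, the function $f_1$ solves the same Riccati equation. Hence $1/(f-f_1)$ solves a linear equation of first order over $K(f_1)$.

A linear equation of first order is solved by an exponential and a quadrature. After refining the chain, shrinking the disc and choosing $K$ again, we may thus assume that $f'=\alpha v$ with $\alpha\in K$ and
\[
v=1,\qquad v=f\qquad\text{or}\qquad v^2=4f^3-\gamma_2f-\gamma_3 .
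\]
Then $\eta_0=\dd f/v$ is an invariant form on a group $G$, namely the additive group, the multiplicative group or an elliptic curve. By Eq.(\ref{inv}) the ratio $\eta/\eta_0$ has zero derivative, so it is a non-zero complex number.

Let $C$ be the curve with function field $\CC(u,u')$. The curve over $\bar K$ with function field $L\bar K$ maps to $C$ and to $G$. Adding in $G$ the images of the points of each fibre over $C$, we get a rational map $\psi:C\to G$ over $\bar K$. The form $\psi^*\eta_0$ is the trace of $\eta_0$, hence a non-zero complex multiple of $\eta$. If $P$ is not a square, we replace $\psi$ by $\psi-\psi\circ\iota$, where $\iota(u,u')=(u,-u')$. This doubles $\psi^*\eta_0$ and makes $\psi$ odd.

In the three cases take the even function $w=f^2$, $w=f+1/f$ or $w=f$ on $G$. It satisfies $(\dd w/\eta_0)^2=Q_0(w)$, where $Q_0=4w$, $w^2-4$ or $4w^3-\gamma_2w-\gamma_3$. Then $R=w\circ\psi$ is a non-constant element of $\bar K(u)$, and $R_u^2P=\mu Q_0(R)$ with $\mu\in\CC^*$. For the coefficients of $R$ this is a system of polynomial equations and inequations over $\CC$. By the Nullstellensatz it has a complex solution.
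\end{proof}

\subsection{Extension of the methodology by means of periods}
The usual procedure fixes the degree of $R$ and solves an algebraic system. We leave the degree free and choose the coefficients of $P$ by means of the periods of $\eta=\dd u/y$ on the curve $C: y^2=P(u)$. If $P$ has simple roots, then $C$ has genus $m$ and $\eta$ is holomorphic.

We call $P$ of \emph{elliptic type} if its roots are simple and all periods of $\eta$ lie in a lattice $\Lambda$. In this case take a root $u_*$ of $P$. The function $\wp\big(\int_{u_*}^{u}\eta;\Lambda\big)$ is meromorphic on $C$ and even in $y$, so it is a non-constant rational function $R(u)$. Every non-constant solution of Eq.(\ref{ode}) then satisfies
\begin{equation}\label{wp}
R(u(\xi))=\wp(\xi-\xi_0;\Lambda).
\end{equation}

Let $j=0$ or $j=1$. Denote by $\mathcal F_j$ a family of polynomials in which the $2m-2$ coefficients $p_j,\dots,p_{j+2m-3}$ are free complex parameters and the others are fixed real numbers. We call $\mathcal F_0$ \emph{admissible} if it contains no polynomial $p_d(u-s)^d$. We call $\mathcal F_1$ admissible if it does not contain $p_du^d$.

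\begin{proposition}\label{prop1}
In an admissible family the real polynomials of elliptic type are dense among the real polynomials.
\end{proposition}

We need two lemmas. Let $\mathcal U\subset\mathcal F_j$ be the set of polynomials with simple roots. It is the complement of the zero set of the discriminant, so it is connected. (The proof of Lemma \ref{lem3} shows that it is not empty.) Over a small ball in $\mathcal U$ we identify all spaces $H^1(C,\CC)\cong H_1(C,\CC)$ with one space $H$ of dimension $2m$, with intersection form $\langle\,,\rangle$. The class $\Omega\in H$ of $\eta$ depends holomorphically on $P$. Let $\Omega_k=\partial\Omega/\partial p_k$, $j\le k\le j+2m-3$. This is the class of $-\frac12u^k\dd u/y^3$.

\begin{lemma}\label{lem2}
In an admissible family the $2m-1$ vectors $\Omega,\Omega_j,\dots,\Omega_{j+2m-3}$ are linearly independent outside a proper algebraic subset of $\mathcal U$.
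\end{lemma}

\begin{proof}
A dependence gives a non-zero form $(\alpha P+S)\dd u/y^3$ with zero periods, where $\alpha\in\CC$ and $S$ is a combination of $u^j,\dots,u^{j+2m-3}$. This form is odd in $y$ and holomorphic at infinity. At the roots of $P$ it has at most double poles, without residues. So it has an odd primitive with at most simple poles at these roots and no other poles. We write the primitive as $2\ell/y$, where $\ell\ne0$ is a polynomial of degree $r\le d/2$. Then
\begin{equation}\label{ell}
2\ell_uP-\ell P_u=\alpha P+S .
\end{equation}
If $2\le r<d/2$, the left side has degree $r+d-1>d$, which is impossible. Two cases remain.

\emph{Case $r\le1$.} We have $\deg S\le d-3$. The coefficients of $u^d$ and $u^{d-1}$ in Eq.(\ref{ell}) show that, up to a factor,
\[
\ell=u-s,\qquad s=-\frac{p_{d-1}}{d\,p_d},\qquad S=d\cdot P-(u-s)P_u .
\]
The number $s$ is fixed in the family. If $P=\sum c_k(u-s)^k$, then $S=\sum(d-k)c_k(u-s)^k$. For $j=0$ the bound on $\deg S$ gives $c_k=0$ for $2m-2\le k<d$, so the family is not admissible. For $j=1$ we have $S(0)=d\,p_0+sp_1=0$. This is a proper condition on the free parameter $p_1$ unless $s=p_0=0$. If $s=p_0=0$, the bound on $\deg S$ gives $p_k=0$ for $2m-1\le k<d$, and again the family is not admissible.

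\emph{Case $r=d/2=m+1$.} Expand $y=\sum y_ku^k$ at a point over infinity and put $I=\int_\infty^u\dd u/y$. Integration of Eq.(\ref{ell}), divided by $2y^3$, gives
\[
\ell=c_0\,y+\tfrac12\alpha\,yI+O(u^{j-4}),
\]
where $c_0\neq0$ because $r=m+1$. The coefficients of the negative powers $u^{j-2}$ and $u^{j-3}$ on the right must vanish. In $yI=-u/m+\cdots$ these two coefficients depend only on $p_d,\dots,p_{d-4+j}$. Since $d-4+j=j+2m-2$, they are fixed in the family. Hence $(y_{j-2},y_{j-3})$ lies on a fixed line in $\CC^2$.

On the other hand $y_k=p_{k+m+1}/(2\sqrt{p_d})+\cdots$, where the dots denote a polynomial in the coefficients of higher index. Both $p_{j+m-1}$ and $p_{j+m-2}$ are free, because $m\ge2$. So the polynomial map $P\mapsto(y_{j-2},y_{j-3})$ is onto $\CC^2$, and the preimage of a line is a proper algebraic subset.
\end{proof}

Continuation along a loop in $\mathcal U$ replaces $\Omega$ by $M\Omega$, where $M$ belongs to the monodromy group $\Gamma\subset Sp(H)$. For $\delta\in H$ put $N_\delta v=\langle v,\delta\rangle\delta$.

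\begin{lemma}\label{lem3}
There is a finite set $\Delta\subset H$ such that $1+2kN_\delta\in\Gamma$ for all $\delta\in\Delta$ and $k\in\ZZ$, and the operators $N_\delta$, $\delta\in\Delta$, generate the Lie algebra $\mathfrak{sp}(H)$.
\end{lemma}

\begin{proof}
Write $P=u^j(Y(u)+p_j)$ and $Y=Y_0+p_{j+1}u$. The finite critical points $u_i$ of $Y$ solve $\dd Y_0/\dd u=-p_{j+1}$. For generic $p_{j+1}$ they are simple and non-zero. The derivative of $Y(u_i)$ with respect to $p_{j+1}$ equals $u_i$, so for generic $p_{j+1}$ the critical values are distinct and non-zero. Fix such a $p_{j+1}\ne0$ and vary only $p_j$.

A simple loop around $p_j=-Y(u_i)$ interchanges two roots of $P$ along an arc. By the Picard--Lefschetz formula \cite{agv} its monodromy is $1\pm N_\delta$, where $\delta$ is the cycle over the arc. The covering defined by $Y$ is connected, so these transpositions generate a transitive group on the roots of $Y+p_j$. These are all the roots of $P$, except when $j=1$ and $p_0=0$. In that case there is also the root $u=0$. A loop around $p_1=0$ then moves one other root once around it, and the monodromy is $1\pm2N_\delta$ for the corresponding arc.

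In every case the arcs form a connected graph on the $d$ roots. Let $\Delta$ consist of the cycles of a spanning tree. The group $H_1(C,\ZZ/2)$ is the group of even subsets of the $2m+2$ branch points modulo complementation \cite[Ch. IIIa]{mumford}. A cycle over an arc corresponds to its two endpoints, and the intersection form counts common points modulo $2$. The edges of a tree generate all even subsets of its vertices. Hence $\Delta$ spans $H_1(C,\ZZ/2)$, and so it spans $H$. Moreover, the cycles of adjacent edges have odd intersection number.

Let $\delta\cdot\epsilon$ be the operator $v\mapsto\langle v,\delta\rangle\epsilon+\langle v,\epsilon\rangle\delta$, so that $\delta\cdot\delta=2N_\delta$. Such operators with $\delta,\epsilon\in\Delta$ span $\mathfrak{sp}(H)$, and
\[
[N_\zeta,\delta\cdot\epsilon]=\langle\delta,\zeta\rangle\,\zeta\cdot\epsilon+\langle\epsilon,\zeta\rangle\,\delta\cdot\zeta .
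\]
Let $\mathfrak g$ be the algebra generated by the $N_\delta$. The choice $\delta=\epsilon$ shows that $\epsilon\cdot\zeta\in\mathfrak g$ for adjacent $\epsilon,\zeta$. The general formula then shows that $\delta\cdot\epsilon\in\mathfrak g$ implies $\delta\cdot\zeta\in\mathfrak g$. By induction along the tree, $\mathfrak g$ contains all the products.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
The real points of $\mathcal U$ are dense in the real family. Let $\mathcal B\subset\mathcal U$ be a small real ball. For $P\in\mathcal B$ the map $(u,y)\mapsto(\bar u,\bar y)$ induces an involution $\sigma$ of $H$ that preserves the integer classes and does not depend on $P$. It reverses the sign of the intersection form. Therefore $\sigma\in\mathfrak{sp}(H)$, and both its eigenspaces have dimension $m$.

Choose $m$ independent integer cycles that are invariant under conjugation and $m$ that change sign. The periods of $\eta$ over them form vectors $A$ and $iB$ with $A,B\in\RR^m$. In these coordinates $\Omega=(A,iB)$ and $\sigma\Omega=(A,-iB)$. Since $i\int_C\eta\wedge\bar\eta>0$, both $A$ and $B$ are non-zero. We obtain a real analytic map between manifolds of the same dimension $2m-2$,
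\[
\Phi:\mathcal B\to\RR\mathrm P^{m-1}\times\RR\mathrm P^{m-1},\qquad \Phi(P)=([A],[B]).
\]
If $\Phi(P)$ is a rational point, then the real periods are commensurable and so are the imaginary ones. The chosen cycles generate a subgroup of finite index, so $P$ is of elliptic type. Rational points are dense in the target. It is thus enough to show that $\dd\Phi$ is invertible somewhere in $\mathcal B$.

Suppose that it is not. Then at each point of $\mathcal B$ the derivative of $\Omega$ in some non-zero direction is a combination of $\Omega$ and $\sigma\Omega$. So $\sigma$ belongs to the linear space
\[
V=\{X\in\mathfrak{sp}(H):\ \det[X\Omega,\Omega,\Omega_j,\dots,\Omega_{j+2m-3}]\equiv0\}.
\]
The determinant is holomorphic, so it vanishes on a complex ball as soon as it vanishes on $\mathcal B$. Analytic continuation shows that $M^{-1}VM=V$ for $M\in\Gamma$. Taking $M=1+2kN_\delta$ and the coefficient of $k$, we get $[V,N_\delta]\subset V$. By Lemma \ref{lem3}, $V$ is an ideal of the simple Lie algebra $\mathfrak{sp}(H)$. It contains $\sigma\ne0$, so $V=\mathfrak{sp}(H)$.

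But $X\Omega$ runs over all of $H$ when $X$ runs over $\mathfrak{sp}(H)$. Hence $\Omega,\Omega_j,\dots,\Omega_{j+2m-3}$ are dependent on a complex ball. This contradicts Lemma \ref{lem2}.
\end{proof}

\subsection{Limits of the methodology}
In $\mathcal F_0$ the number of prescribed coefficients is $\nu$. In $\mathcal F_1$ we prescribe $p_0$ and $\nu-1$ further coefficients. These numbers cannot be increased.

\begin{proposition}\label{prop2}
Let Eq.(\ref{ode}) have a non-constant solution of closed form. The roots of $P$ need not be simple. Then the field $\QQ(p_0,\dots,p_d)$ has transcendence degree at most $\nu$ over $\QQ$ and at most $\nu-1$ over $\QQ(p_0)$.
\end{proposition}

\begin{proof}
We use Eq.(\ref{red}). After an affine change of $R$ we have $Q=\mu Q_0$, where $Q_0$ is $w$, $w(w-1)$ or $w(w-1)(w-\lambda)$. Put $w_\infty=R(\infty)$. By Eq.(\ref{red}) every critical value of $R$ is a root of $Q_0$, or $\infty$, or $w_\infty$. If $w_\infty$ is finite and $Q_0(w_\infty)\ne0$, then $P=Q(R)/R_u^2$ has even order at infinity, so $d$ is even.

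Let $\mathcal K\subset\CC$ be the algebraic closure of the field generated by $\lambda$ (if present) and $w_\infty$ (if finite). By the last remark its transcendence degree is at most $1$ for odd $d$ and at most $2$ for even $d$, that is, at most $\nu-3$.

Choose distinct rational numbers $w_0,w_1$ different from $w_\infty$. We can write $R(u)=R_0(\alpha u+\beta)$, where $R_0$ takes the values $w_0,w_1,w_\infty$ at $0,1,\infty$. A covering of the sphere is determined by its branch points and its monodromy. So there are only finitely many rational functions of given degree with these three values and with critical values in a given finite set. The automorphisms of $\CC$ over $\mathcal K$ permute them. Hence $R_0$ has coefficients in $\mathcal K$, and
\[
P(u)=\mu\alpha^{-2}P_0(\alpha u+\beta),\qquad P_0=Q_0(R_0)/(\dd R_0/\dd z)^2\in\mathcal K[z].
\]
All $p_k$ lie in $\mathcal K(\mu,\alpha,\beta)$, which gives the first bound. For the second we use $p_0=\mu\alpha^{-2}P_0(\beta)$. If $p_0=0$, then $\beta\in\mathcal K$. Otherwise $\mu\in\mathcal K(p_0,\alpha,\beta)$.
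\end{proof}

\section{Application to equations of nonlinear Schr{\"o}dinger kind}
Let $n\ge3$. A \emph{traveling wave} of Eq.(\ref{nls}) is a solution
\begin{equation}\label{tw}
q=\Psi(\xi)\exp[i(\kappa x+\omega t)],\qquad \xi=x-2a\kappa t .
\end{equation}
The profile satisfies
\begin{equation}\label{profile}
a\Psi''-(\omega+a\kappa^2)\Psi+F(|\Psi|^2)\Psi=0 .
\end{equation}
Let $u=|\Psi|^2$ be the intensity. Eq.(\ref{profile}) has the first integrals $J=\mathrm{Im}(\bar\Psi\Psi')$ and
\[
c=a|\Psi'|^2-(\omega+a\kappa^2)u-\frac{b_{-2}}{u}+\sum_{k=0}^n\frac{b_ku^{k+1}}{k+1}.
\]
Since $u'^2=4(u|\Psi'|^2-J^2)$, the intensity solves Eq.(\ref{ode}) with $d=n+2$ and
\begin{equation}\label{coef}
\begin{gathered}
p_0=4\Big(\frac{b_{-2}}a-J^2\Big),\qquad p_1=\frac{4c}a,\qquad p_2=\frac{4(\omega+a\kappa^2-b_0)}a,\\
p_{k+2}=-\frac{4b_k}{a(k+1)},\qquad 1\le k\le n .
\end{gathered}
\end{equation}
Thus $p_0,p_1,p_2$ are parameters of the wave, while $p_3,\dots,p_d$ are fixed by the equation. Where $u>0$ we have $\Psi=u^{1/2}h$, and $h$ solves the second simplest equation $h'=i(J/u)h$. So a closed form of $u$ gives a closed form of $\Psi$. The ansatz of \cite{vd} is the case $J=0$.

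A more general phase factor gives nothing new.

\begin{lemma}\label{lem4}
Let $q$ be a smooth non-vanishing solution of Eq.(\ref{nls}), $n\ge3$, with $|q|^2=u(x-2a\kappa t)$ and $u'\neq0$. Then $q$ has locally the form (\ref{tw}).
\end{lemma}

\begin{proof}
Write $q=g(\xi)\exp[i(\kappa x-a\kappa^2t+\phi(\xi,t))]$ with $g=u^{1/2}$. Then
\[
\phi_\xi=J(t)/u,\qquad \phi_t+a\phi_\xi^2=T(\xi),\qquad\text{where } T=ag''/g+F(u).
\]
Hence $J_t/u-2aJ^2u'/u^3=T'$, and differentiation in $t$ gives $J_{tt}=4aJJ_t\,u'/u^2$. Suppose that $J$ is not constant. Then $u'/u^2$ is constant, so $u=\gamma/(\xi-\xi_0)$, and $T'$ is linear in $\xi$. But $T$ is then a rational function with a pole of order $n\ge3$ at $\xi_0$, a contradiction. So $J$ is constant. Then $\phi_t$ depends only on $\xi$ and $\phi_{t\xi}=0$, so $\phi_t$ is constant.
\end{proof}

\subsection{The main result}
We call a wave \emph{periodic} if its intensity is periodic and non-constant. The intensity then oscillates between consecutive simple roots $0\le u_-<u_+$ of $P$, and $u_-=0$ occurs only for $b_{-2}=J=0$. We call a wave \emph{elliptic} if $P$ is of elliptic type, so that its intensity is given by Eq.(\ref{wp}). Recall that $\nu=4$ for odd $n$ and $\nu=5$ for even $n$.

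\begin{theorem}
Fix $a\ne0$, $b_{-2}$ and $b_0$.

{\rm(i)} Let $n=3$ or $n=4$, and let $b_1,\dots,b_n$ be arbitrary real numbers with $b_n\ne0$. Then Eq.(\ref{nls}) has periodic waves. Each of them is a limit, uniformly on compact sets, of elliptic periodic waves of the same equation with the same $\kappa$. The value of $J$ can also be kept, except possibly when $b_1=\dots=b_{n-1}=0$ and $aJ^2=b_{-2}$.

{\rm(ii)} Let $n\ge5$. Prescribe the $\nu$ leading coefficients $b_{n-\nu+1},\dots,b_n$, with $b_n\ne0$, arbitrarily outside a fixed two-dimensional algebraic set. Then Eq.(\ref{nls}) has an elliptic periodic wave for a dense set of values of $(b_1,\dots,b_{n-\nu})$.

{\rm(iii)} If more than $\nu$ of the numbers $b_1/a,\dots,b_n/a$ are algebraically independent over $\QQ$, then no traveling wave has a non-constant intensity of closed form.

Consequently, let $E_n$ be the set of vectors $(b_1,\dots,b_n)$ with $b_n\ne0$ for which some traveling wave has a non-constant intensity of closed form. For $n=3,4$ it contains all such vectors. For $n\ge5$ it is dense in $\RR^n$ and its Hausdorff dimension is exactly $\nu$.
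\end{theorem}

\begin{proof}
We start with two observations.

First, every equation has a periodic wave with $J\ne0$. Let $P_*$ have the prescribed coefficients $p_3,\dots,p_d$ and a multiple root at $u=1$. Put $P=P_*-\beta(u-1)^2+\varepsilon$, with $\beta$ large and then $\varepsilon>0$ small. This polynomial is positive between two simple roots near $1$, and $p_0<4b_{-2}/a$. So Eqs.(\ref{coef}) give real values of $J\ne0$, $c$ and $\omega$. The solution of Eq.(\ref{profile}) with
\begin{equation}\label{data}
\Psi(0)=u_+^{1/2},\qquad \Psi'(0)=iJu_+^{-1/2}
\end{equation}
is a periodic wave.

Second, up to a translation and a constant phase every periodic wave has the initial data (\ref{data}). The simple roots $u_\pm$ persist under small changes of $J,c,\omega,b_1,\dots,b_n$. If $u_-=0$, then $b_{-2}=0$, so $P(0)=-4J^2\le0$ and the perturbed root is non-negative. Hence the perturbed data again define a periodic wave. By continuous dependence in Eq.(\ref{profile}), it tends to the original wave uniformly on compact sets.

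(i) Here $m=2$. Varying $c$ and $\omega$ at fixed $J$ and $\kappa$ gives the real points of a family $\mathcal F_1$. By Eqs.(\ref{coef}) it is admissible unless $b_1=\dots=b_{n-1}=0$ and $aJ^2=b_{-2}$. In that case an arbitrarily small change of $J$ makes it admissible. Now apply Proposition \ref{prop1} and the second observation.

(ii) Here $m\ge3$ and $n-\nu=2m-5$. Fixing the $\nu$ leading coefficients defines a family $\mathcal F_0$ whose free parameters correspond to $J^2,c,\omega,b_1,\dots,b_{n-\nu}$. It is admissible unless the fixed coefficients are those of $p_d(u-s)^d$, and these form a two-dimensional set. Take any $b_1,\dots,b_{n-\nu}$ and a periodic wave with $J\ne0$. By Proposition \ref{prop1} there are real polynomials of elliptic type in $\mathcal F_0$ arbitrarily close to its polynomial. They still have $p_0<4b_{-2}/a$, so they define elliptic periodic waves.

(iii) This follows from Proposition \ref{prop2} and Eqs.(\ref{coef}).

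The last assertion for $n=3,4$ follows from (i). Let $n\ge5$. By (ii) the set $E_n$ is dense, and its projection on the $\nu$ leading coefficients contains an open set. So its Hausdorff dimension is at least $\nu$. By Proposition \ref{prop2} every point of $a^{-1}E_n$ lies on an algebraic variety of dimension at most $\nu$ defined over $\QQ$. There are countably many such varieties, so the dimension is at most $\nu$.
\end{proof}

For $b_{-2}=0$ the same proof gives the range of the ansatz of \cite{vd}, in which $J=0$. Now $p_0=0$, and periodic waves exist for $p_1>0$ and large negative $p_2$. We use $\mathcal F_1$ and the second bound of Proposition \ref{prop2}. The dimension of the set of solvable equations is then exactly $3$ for odd $n$ and exactly $4$ for even $n$.

\subsection{Example: the septic equation}
Let $n=3$ and define
\[
s=-\frac{4b_2}{15b_3},\qquad r^2=\frac87\Big(5s^2-\frac{b_1}{b_3}\Big),\qquad z=u-s .
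\]
For any $\beta$, Hermite's polynomial
\[
P=\frac{b_3}{4a}\,(r^2-z^2)(4z^3-3r^2z-\beta r^3)
\]
has the coefficients $p_3,p_4,p_5$ required by Eqs.(\ref{coef}). Its lower coefficients give
\begin{equation}\label{septpar}
\begin{gathered}
\omega=b_0-a\kappa^2+\frac{b_3}{16}\,(40s^3-21r^2s+\beta r^3),\\
J^2=\frac{b_{-2}}a-\frac{b_3}{16a}\,(s^2-r^2)(4s^3-3r^2s+\beta r^3).
\end{gathered}
\end{equation}
Suppose that $r^2>0$, and give $r$ the sign of $b_3/a$. The substitution $z=r\cos\vartheta$ turns Eq.(\ref{ode}) into the pendulum equation
\[
\vartheta'^2=\frac{b_3r^3}{4a}(\cos3\vartheta-\beta).
\]
With $\beta=1-2/{k^*}^2$, where $0<k^*\le1$ is the modulus of the Jacobi amplitude function, we obtain
\begin{equation}\label{septsol}
\begin{gathered}
q=u^{1/2}\exp\Big[i\Big(\kappa x+\omega t+J\int_0^\xi\frac{\dd\xi}{u}\Big)\Big],\\
u=s+r\cos\Big[\frac23\,\mathrm{am}(\lambda\xi;k^*)\Big],\qquad \lambda^2=\frac{9b_3r^3}{8a{k^*}^2}.
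\end{gathered}
\end{equation}
This solves Eq.(\ref{nls}) whenever $u>0$ and the value of $J^2$ in Eqs.(\ref{septpar}) is non-negative. Both conditions hold for all $0<k^*\le1$ if $b_3/a<0$, $b_{-2}/a\ge0$ and $s>|r|$. These are inequalities only. For $k^*=1$ we then get a grey soliton,
\[
u=s+r\cos\Big[\frac23\arctan(\sinh\lambda\xi)\Big],
\]
with background $s+r/2$ and minimum $s+r$.

\subsection{Example: the nonic equation}
Let $n=4$. Take any real $s$, and put $z=u-s$ and $c_k=P^{(k)}(s)/(k!\,p_6)$. The numbers $c_3,c_4,c_5$ depend only on $s$ and $b_1,\dots,b_4$. Define
\[
\lambda_1=c_4,\qquad \lambda_2=\frac{c_3}5-\frac{7c_4c_5}{15},\qquad \lambda_3=c_5,\qquad \lambda_4=4\lambda_2+\frac43\lambda_1\lambda_3 .
\]
Then Goursat's polynomial
\[
P=p_6\,(z^3+\lambda_1z+\lambda_2)(z^3+\lambda_3z^2+\lambda_4)
\]
has the required coefficients $p_3,\dots,p_6$. Its lower coefficients determine $J^2,c,\omega$ by Eqs.(\ref{coef}). Put
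\[
w=\frac{z^3+\lambda_1z+\lambda_2}{3z-\lambda_3},\qquad Z=6z^3-3\lambda_3z^2-\lambda_1\lambda_3-3\lambda_2 .
\]
Then $w_z=Z/(3z-\lambda_3)^2$, and $z$ is a root of the cubic
\begin{equation}\label{cubic}
z^3+(\lambda_1-3w)z+\lambda_2+\lambda_3w=0 .
\end{equation}
The discriminant of a cubic $X^3+\alpha X+\beta$ with root $z$ is $(3z^2+\alpha)^2(-3z^2-4\alpha)$. Therefore
\[
4(3w-\lambda_1)^3-27(\lambda_2+\lambda_3w)^2=\frac{3Z^2(z^3+\lambda_3z^2+\lambda_4)}{(3z-\lambda_3)^3},
\]
and Eq.(\ref{ode}) reduces to the simplest equation
\begin{equation}\label{nonic}
w'^2=\frac{p_6}3\,w\,\big[4(3w-\lambda_1)^3-27(\lambda_2+\lambda_3w)^2\big].
\end{equation}
So $w$ is an elliptic function or a degenerate one, and $u=s+z$ follows from Eq.(\ref{cubic}) by Cardano's formula. For every nonic equation this is a family with the free parameter $s$. A member defines a periodic wave if $J^2\ge0$ and $P$ is positive between two positive simple roots.

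For instance, let $a=1$, $b_{-2}=0$, $(b_1,b_2,b_3,b_4)=(15,-21/4,0,5/4)$ and $s=0$. Then
\[
P=-(u-1)(u-2)(u+3)(u^3+24),\qquad J=\pm6,\qquad \omega=b_0-\kappa^2,
\]
and $u$ oscillates between $1$ and $2$. The conditions above are open here, so the wave persists for all nearby coefficients.

\section{Discussion}
The method of simplest equation reaches two degrees beyond the quintic equation without any relation among the coefficients. For septic and nonic equations its solutions approximate every periodic wave. From $n=5$ on, almost every equation has no closed form traveling wave of non-constant intensity. By Lemma \ref{lem1}, further simplest equations of the kinds (\ref{simplest}) do not change this. By Lemma \ref{lem4}, neither does a more general phase factor. The solvable equations nevertheless remain dense, and for $n=5,6$ and generic leading coefficients it is enough to adjust $b_1$.

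Some questions remain open. Our density proof gives no bound for the degree of $R$, and the two examples are only cases of degree three. We have not decided whether density holds at fixed $J$ in the pure power case excluded in part (i) of the theorem. Finally, the theorem concerns solutions whose intensity is a traveling wave, and says nothing about solutions that change their shape.

\end{document}
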